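\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rat}{\mathcal{R}}
\DeclareMathOperator{\Inf}{Inf}

\title{Optimal anticoncentration for polynomials of arbitrary independent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a polynomial of degree $d$ with $r$ monomials of degree $d$ in disjoint sets of variables. Let $\xi_1,\ldots,\xi_n$ be independent random variables whose atoms have mass at most $p\le 1/(d+1)$; for multilinear $F$ it is enough that $p\le 1/2$. We prove that $\PP[F(\xi_1,\ldots,\xi_n)=0]=O_d(p/\sqrt r)$, together with the corresponding small-ball estimate. The bound is optimal in $p$ and $r$ simultaneously. It extends Kesten's inequality from linear forms to all degrees, and its Rademacher case is the recently proved Nguyen--Vu conjecture. We also sharpen the Schwartz--Zippel lemma: for an irreducible polynomial that depends on $n$ variables, the bound $dp$ can be replaced by $O(d^2p/\sqrt n+d^2p^2)$, and in the multilinear case by the optimal $O(dp/\sqrt n+d^2p^2)$. The main step is an influence estimate for rational functions on an arbitrary product of finite sets of complex numbers.
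\end{abstract}

\maketitle

\noindent\textbf{Statement of AI use.} The proofs and the text of this paper were produced by an AI system.

\section{Introduction}

Let $\xi_1,\ldots,\xi_n$ be independent random variables, none of which takes any value with probability greater than $p\le 1/2$, and write $\xi=(\xi_1,\ldots,\xi_n)$. There are two classical reasons for a polynomial in $\xi$ to vanish rarely. One is that $p$ is small: by the Schwartz--Zippel lemma \cite{DL,Schwartz,Zippel}, every nonzero polynomial $F$ of degree $d$ satisfies
\begin{equation}\label{eq:SZ}
\PP[F(\xi)=0]\le dp .
\end{equation}
The other is that many variables are involved. By the Littlewood--Offord--Erd\H{o}s theorem \cite{Erdos,LO} and the Kolmogorov--Rogozin inequality \cite{Rogozin}, a linear form with $n$ nonzero coefficients takes each value with probability $O(1/\sqrt n)$.

Kesten \cite{Kesten} proved in 1969 that for linear forms the two effects multiply, so that the correct bound is $O(p/\sqrt n)$. More generally, for a real random variable $\eta$ let $Q(\eta)=\sup_z\PP[z\le\eta<z+1]$. If $Q(\xi_j)\le p_j\le 1/2$ for all $j$, then
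\begin{equation}\label{eq:kesten}
Q(\xi_1+\cdots+\xi_n)=O\big((p_1^{-2}+\cdots+p_n^{-2})^{-1/2}\big);
\end{equation}
see Miroshnikov and Rogozin \cite{MR}. Because of the factor $p$, Kesten's inequality remains useful when the summands are already well spread, and so it can be iterated. This is how Hunter, Kwan, and Sauermann \cite{HKS} proved exponential anticoncentration of the permanent.

For polynomials of higher degree, the second effect is the subject of the polynomial Littlewood--Offord problem. After work of Costello, Tao, and Vu \cite{CTV}, Razborov and Viola \cite{RV}, Meka, O.~Nguyen, and Vu \cite{MNV}, and Kwan and Sauermann \cite{KS}, it was settled by an argument of GPT-6 Pro presented by Grebennikov \cite{Gre}. The result, conjectured by H.~Nguyen and Vu, concerns Rademacher variables: a multilinear polynomial of degree $d$ with $r$ disjoint monomials of degree $d$ vanishes with probability $O_d(1/\sqrt r)$. One passes to other distributions by conditioning each variable on a pair of values, and this step discards all the information about small $p$. To our knowledge, the best bound previously available for general distributions and $d\ge2$ was therefore $O_d(\min\{p,1/\sqrt r\})$.

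We show that the two effects multiply in every degree. For a polynomial $F$ of degree $d\ge1$, a \emph{matching} in $F$ is a collection of monomials of degree $d$ that have nonzero coefficients in $F$ and whose sets of variables $S_1,\ldots,S_r$ are pairwise disjoint. The \emph{exponent} of the matching is the highest power of a variable occurring in these monomials. It is at most $d$, and it equals $1$ if $F$ is multilinear.

\begin{theorem}[Pointwise anticoncentration]\label{thm:pointwise}
Let $F$ be a polynomial of degree $d\ge1$ with complex coefficients that has a matching of exponent $\Delta$ with variable sets $S_1,\ldots,S_r$. Let $0<p_1,\ldots,p_r\le 1/(\Delta+1)$, and let $\xi_1,\ldots,\xi_n$ be independent complex random variables with $\sup_z\PP[\xi_j=z]\le p_t$ whenever $j\in S_t$. Then, for an absolute constant $C$,
\[
\PP[F(\xi)=0]\le C^d\,(p_1^{-2}+\cdots+p_r^{-2})^{-1/2}.
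\]
In particular, if all $p_t$ are equal to $p$, then this probability is at most $C^dp/\sqrt r$.
\end{theorem}

\begin{theorem}[Small-ball anticoncentration]\label{thm:small-ball}
Let $F$, $\Delta$, $S_t$ and $p_t$ be as in Theorem~\ref{thm:pointwise}, and suppose that the coefficients of the monomials in the matching have absolute value at least $\gamma>0$. Let $\xi_1,\ldots,\xi_n$ be independent real random variables with $Q(\xi_j)\le p_t$ whenever $j\in S_t$. Then, for an absolute constant $C$,
\[
\PP\big[|F(\xi)|\le\gamma\big]\le C^d\,(p_1^{-2}+\cdots+p_r^{-2})^{-1/2}.
\]
\end{theorem}

The case $d=1$ gives \eqref{eq:kesten}. The case of Rademacher variables gives the pointwise and small-ball bounds of \cite{Gre}, up to the base of the exponential. Some restriction of $p_t$ in terms of $\Delta$ is needed, since $\sum_j(x_j^2-1)$ vanishes on all of $\{-1,1\}^n$.

Both theorems are optimal up to the factor $C^d$, for every choice of $r$ and $p_1,\ldots,p_r$. To see this, take
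\[
F=(x_{1,1}+\cdots+x_{1,r}-c)\prod_{i=2}^d(x_{i,1}+\cdots+x_{i,r}),
\]
and let $\xi_{i,t}$ be uniform on $\{1,\ldots,\lceil1/p_t\rceil\}$. By Chebyshev's inequality, there is an integer $c$ for which the first factor vanishes with probability $\Omega((\sum_tp_t^{-2})^{-1/2})$.

Theorem~\ref{thm:small-ball} also applies to continuous distributions. Applying it to the polynomial $F(\eps^{1/d}x)$ and the variables $\eps^{-1/d}\xi_j$ gives an inequality of Carbery--Wright type \cite{CW} with no log-concavity or moment assumption.

\begin{corollary}\label{cor:density}
Let $F$, $\Delta$, $r$ and $\gamma$ be as in Theorem~\ref{thm:small-ball}, and let $\xi_1,\ldots,\xi_n$ be independent real random variables with densities bounded by $1$. Then $\PP[|F(\xi)|\le\eps\gamma]\le C^d\eps^{1/d}/\sqrt r$ for all $0<\eps\le(\Delta+1)^{-d}$.
\end{corollary}

The polynomial $(x_1+\cdots+x_r)^d$, with variables uniform on $[-1/2,1/2]$, shows that the dependence on $\eps$ and $r$ is optimal.

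Our next result makes no assumption on the top-degree monomials, and it depends polynomially on $d$. It shows that \eqref{eq:SZ} is far from tight when $dp$ is small and every factor of $F$ involves many variables.

\begin{theorem}[Schwartz--Zippel in many variables]\label{thm:SZ}
Let $F$ be a polynomial of degree $d\ge1$ with complex coefficients, of degree at most $\Delta$ in each variable. Suppose that every irreducible factor of $F$ depends on at least $r$ variables. Let $\xi_1,\ldots,\xi_n$ be independent complex random variables with $\sup_z\PP[\xi_j=z]\le p$ for all $j$, where $p>0$. Then, for an absolute constant $C$,
\[
\PP[F(\xi)=0]\le C\Big(\frac{d\Delta p}{\sqrt r}+d^2p^2\Big).
\]
\end{theorem}

For multilinear polynomials, this is optimal in all three parameters up to the value of $C$. Indeed, let the variables be uniform on $\{0,\ldots,k-1\}$, where $k=1/p\ge d\ge2$. The first term is attained by a product of $d$ suitably shifted sums of $r$ variables each, on disjoint sets of variables. The second is attained by the irreducible polynomial $(x_1+\cdots+x_r)y_1\cdots y_{d-1}+z_1\cdots z_d$.

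\begin{remark}
We do not determine the dependence on $d$ in general. Exponential growth in Theorems~\ref{thm:pointwise} and~\ref{thm:small-ball} is necessary when $p=1/2$ (see \cite{Gre,MNV}), but it may well be unnecessary for small $p$. We also do not know whether the factor $\Delta$ can be removed from Theorem~\ref{thm:SZ}.
\end{remark}

\subsection{Total influence of rational functions on grids}
A \emph{grid} is a product $A_1\times\cdots\times A_n$ of nonempty finite subsets of $\CC$. For a point $x$ of the grid and $b\in A_j$, let $x^{j\to b}$ be the point obtained by replacing $x_j$ with $b$. Let $\Rat_d$ be the set of real-valued functions on the grid that are pointwise limits of quotients $P_1/P_2$, where $P_1,P_2$ are complex polynomials of degree at most $d$ and $P_2$ has no zero on the grid. For example, if $\deg F\le d$, then $\one_{F=0}=\lim_{\eps\to0}\eps/(F+\eps)$ belongs to $\Rat_d$.

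The proof in \cite{Gre} rests on the estimate $\Inf[f]=O(d\sqrt n\,\|f\|_\infty^2)$ for the total influence of a rational function of degree $d$ on $\{-1,1\}^n$. That estimate also settles a conjecture of Kothari, Kovacs-Deak, Wang, and Yang \cite{KKWY}. We prove that on a grid with sides of size $k$ one gains a further factor of $k$, when influences are measured with suitable weights on the pairs of points of each side.

\begin{theorem}\label{thm:influence}
Let $\Delta\ge1$ be an integer. To every finite set $A\subseteq\CC$ with $|A|\ge\Delta+1$ one can assign a subset $A^+\subseteq A$ and a symmetric function $K_A\colon A\times A\to[0,1]$, vanishing on the diagonal, with the following properties. Write $\rho_A(a)=\sum_{b\in A}K_A(a,b)$.
\begin{itemize}
\item[(a)] We have $|A^+|\ge\frac45|A|$, and $\rho_A(a)\le1$ for all $a\in A$.
\item[(b)] If $a\in A^+$, then $\rho_A(a)\ge1/4$, and $K_A(a,b)\le\rho_A(a)/\Delta$ for all $b\in A$.
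\item[(c)] Consider a grid $A_1\times\cdots\times A_n$ with $|A_j|=k_j\ge\Delta+1$. For a function $f$ on it, define
\[
\Inf_j[f]=\EE\sum_{b\in A_j}K_{A_j}(x_j,b)\big(f(x)-f(x^{j\to b})\big)^2,
\]
where $x$ is a uniformly random point of the grid. Then, for an absolute constant $C_0$ and every $f\in\Rat_d$,
\[
\sum_{j=1}^nk_j^2\Inf_j[f]\le C_0\,d\Delta\Big(\sum_{j=1}^nk_j^2\Big)^{1/2}\|f\|_\infty^2 .
\]
\end{itemize}
\end{theorem}

When all sides have size $k$, part (c) reads $\sum_j\Inf_j[f]\le C_0d\Delta\sqrt n\,\|f\|_\infty^2/k$. On the Boolean cube, the corresponding bound for polynomial threshold functions is the Gotsman--Linial conjecture, recently proved by OpenAI \cite{OpenAI}. We do not use that result, and we leave open whether threshold functions admit a similar gain of a factor $k$.

\subsection{Proof ideas}
We start from the central argument of \cite{Gre}. One grades the space of functions by degree and observes that the off-diagonal blocks of multiplication by a rational function have low rank, and hence small Hilbert--Schmidt norm. The resulting upper bound holds for any grading in which multiplication by a coordinate raises the level by at most one. To gain a factor of $k$, we need such a grading of $\CC^A$ in which a typical standard basis vector has large components at two levels that are $\Omega(k)$ apart.

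The plain degree grading fails for some sets $A$. If the elements of $A$ grow rapidly, then most standard basis vectors are concentrated near a single level. We repair this by multiplying all polynomials by a fixed weight that comes from Lagrange interpolation. With this weight, every standard basis vector has exactly half of its mass on the polynomials of degree less than $k/2$, whatever the set $A$. Each further degree adds only one dimension. So, for a small constant $c$, most basis vectors still have a quarter of their mass beyond degree $k/2+ck$.

The exact Fourier computation of \cite{Gre} is unavailable for this grading. In its place we apply the rank bound to the degree in a random subset of the variables and use Khintchine's inequality. To handle higher powers of a variable, we first split each side of the grid into random parts, which separates the zeros on an axis-parallel line from one another.

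\section{The key lemma}

In this section we prove Theorem~\ref{thm:influence}. For a finite set $B$, we equip $\CC^B$ with the standard Hermitian inner product and the standard basis $(e_b)_{b\in B}$. A function on $B$ is identified with the corresponding diagonal matrix.

Let $B\subseteq\CC$ be finite, and let $X$ be multiplication by the function $b\mapsto b$. A \emph{grading of height $m$} on $B$ is a Hermitian operator $N$ on $\CC^B$ with eigenvalues in $\{0,1,\ldots,m\}$ such that $XE_i\subseteq E_{i+1}$ for all $i$. Here $E_i$ is the span of the eigenvectors of $N$ with eigenvalue at most $i$.

\begin{lemma}\label{lem:key}
Let $B\subseteq\CC$ have size $2h$, where $h\ge1$, and let $m=\lceil h/40\rceil$. There is a grading $N$ of height $m$ on $B$ such that the quantity
\[
v(b)=\frac4{m^2}\sum_{b'\in B\setminus\{b\}}|N_{b,b'}|^2
\]
is at most $1$ for all $b\in B$, and is at least $1/2$ for all but at most $|B|/20$ elements $b\in B$. If $h=1$, then $v(b)=1$ for both elements of $B$.
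\end{lemma}

The first step of the proof is a form of the well-known duality of generalized Reed--Solomon codes, or of orthogonal polynomials on a finite set \cite{Borodin}. For a finite set $T\subseteq\CC$ and $b\in T$, put $w_T(b)=\prod_{b'\in T\setminus\{b\}}(b-b')^{-1}$. Comparing leading coefficients in the Lagrange interpolation formula gives
\begin{equation}\label{eq:lagrange}
\sum_{b\in T}w_T(b)\,b^i=\begin{cases}0&\text{if }0\le i<|T|-1,\\1&\text{if }i=|T|-1.\end{cases}
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:key}}]
For $s\ge0$, let
\[
U_s=\big\{\big(|w_B(b)|^{1/2}g(b)\big)_{b\in B}:\ g\in\CC[x],\ \deg g<s\big\}.
\]
Then $\dim U_s=\min\{s,2h\}$ and $XU_s\subseteq U_{s+1}$.

Let $\tau(b)=w_B(b)/|w_B(b)|$, and consider the conjugate-linear isometry $u\mapsto\overline{\tau u}$ of $\CC^B$. A product of two polynomials of degree less than $h$ has degree at most $2h-2$. So \eqref{eq:lagrange} gives $\sum_b\tau(b)u(b)u'(b)=0$ for all $u,u'\in U_h$. Thus the isometry maps $U_h$ into $U_h^\perp$, and it maps onto $U_h^\perp$ because both spaces have dimension $h$. It also maps each $e_b$ to a unimodular multiple of itself. Hence the orthogonal projections of $e_b$ onto $U_h$ and $U_h^\perp$ have equal length, and both have squared length $1/2$.

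Set $E_i=U_{h+i}$ for $0\le i<m$, and $E_i=\CC^B$ for $i\ge m$. Let $N$ act as $0$ on $E_0$, and as multiplication by $i$ on $E_i\cap E_{i-1}^\perp$ for $1\le i\le m$. This is a grading of height $m$.

For $b\in B$, let $\mu_b(i)$ be the squared length of the projection of $e_b$ onto the eigenspace with eigenvalue $i$. Then $\mu_b$ is a probability distribution on $\{0,\ldots,m\}$, and its variance is
\[
(N^2)_{b,b}-(N_{b,b})^2=\sum_{b'\ne b}|N_{b,b'}|^2=\frac{m^2}4v(b).
\]
The variance of such a distribution is at most $m^2/4$ and at least $m^2\mu_b(0)\mu_b(m)$. Since $\mu_b(0)=1/2$, we get $2\mu_b(m)\le v(b)\le1$.

Write $\mu_b(m)=1/2-\kappa(b)$, where $\kappa(b)=\sum_{0<i<m}\mu_b(i)$. The numbers $\kappa(b)$ are the diagonal entries of an orthogonal projection of rank $m-1$, so they sum to $m-1$. Therefore at most $4(m-1)\le h/10=|B|/20$ of them exceed $1/4$, and all other $b$ satisfy $v(b)\ge1/2$. If $h=1$, then $m=1$ and $\kappa=0$, so $v(b)=1$.
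\end{proof}

The next lemma turns gradings on the sides of a grid into a bound for rational functions. The proof of \eqref{eq:one-sided} below is the rank argument of \cite[Section 2]{Gre}.

\begin{lemma}\label{lem:rank}
Let $\mathbf B=B_1\times\cdots\times B_n$ be a grid, let $N_j$ be a grading of height $m_j$ on $B_j$, and put $M=(\sum_jm_j^2)^{1/2}$. Then every $f\in\Rat_d$ satisfies
\[
\sum_{j=1}^n\sum_{x\in\mathbf B}\sum_{b\in B_j}|(N_j)_{x_j,b}|^2\big(f(x)-f(x^{j\to b})\big)^2\le7dM\,|\mathbf B|\,\|f\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $N_j$ act on the $j$th factor of $\CC^{\mathbf B}=\bigotimes_j\CC^{B_j}$. Choose an orthonormal eigenbasis in each factor, and take the product basis. For vectors $u,u'$ of this basis, write $N_ju=\ell_j(u)u$ and $\delta_j(u,u')=\ell_j(u)-\ell_j(u')$. Let $f_{u,u'}$ be the coefficient of $u$ in $fu'$.

The left-hand side of the lemma is $\sum_j\|N_jf-fN_j\|_{\mathrm{HS}}^2$, computed in the standard basis. Computing in the eigenbasis instead, we see that it equals
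\begin{equation}\label{eq:eigenbasis}
\sum_{u,u'}|f_{u,u'}|^2\,\|\delta(u,u')\|_2^2 .
\end{equation}

Fix $J\subseteq[n]$. For an integer $s$, let $V_s$ be the span of the basis vectors $u$ with $\sum_{j\in J}\ell_j(u)\le s$. Multiplication by $x_j$ maps $V_s$ into $V_{s+1}$ if $j\in J$, and into $V_s$ otherwise. So a polynomial of degree at most $d$ maps $V_{s-d}$ into $V_s$.

Suppose first that $f$ is a quotient $P_1/P_2$ as in the definition of $\Rat_d$, possibly complex-valued. The subspace $P_2V_{s-d}$ of $V_s$ has dimension $\dim V_{s-d}$, and $f$ maps it to $P_1V_{s-d}\subseteq V_s$. Hence the block of $f$ from $V_s$ to $V_s^\perp$ has rank at most $\dim V_s-\dim V_{s-d}$. Its operator norm is at most $\|f\|_\infty$, so its squared Hilbert--Schmidt norm is at most $(\dim V_s-\dim V_{s-d})\|f\|_\infty^2$. Summing over all integers $s$ gives
\begin{equation}\label{eq:one-sided}
\sum_{u,u'}|f_{u,u'}|^2\max\Big\{\sum_{j\in J}\delta_j(u,u'),\,0\Big\}\le d\,|\mathbf B|\,\|f\|_\infty^2 .
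\end{equation}
Both sides are continuous in $f$, so \eqref{eq:one-sided} holds for every $f\in\Rat_d$. Such an $f$ is real, so $|f_{u,u'}|=|f_{u',u}|$, and therefore
\begin{equation}\label{eq:two-sided}
\sum_{u,u'}|f_{u,u'}|^2\,\Big|\sum_{j\in J}\delta_j(u,u')\Big|\le2d\,|\mathbf B|\,\|f\|_\infty^2 .
\end{equation}

Now choose $J$ uniformly at random. Since $J$ and its complement have the same distribution, Khintchine's inequality shows that every $\delta\in\RR^n$ satisfies
\[
\EE\Big|\sum_{j\in J}\delta_j\Big|\ge\frac12\,\EE\Big|\sum_{j\in J}\delta_j-\sum_{j\notin J}\delta_j\Big|\ge\frac{\|\delta\|_2}{2\sqrt3}.
\]
Moreover $\|\delta(u,u')\|_2\le M$. Averaging \eqref{eq:two-sided} over $J$, we find that \eqref{eq:eigenbasis} is at most $4\sqrt3\,dM|\mathbf B|\|f\|_\infty^2$. This suffices, as $4\sqrt3<7$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:influence}}]
Let $k=|A|$, and put $h=\max\{1,\lfloor k/(40\Delta)\rfloor\}$ and $m=\lceil h/40\rceil$. Then
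\begin{equation}\label{eq:m}
\frac k{3200\Delta}\le m\le\frac k\Delta .
\end{equation}
Choose a uniformly random partition of $A$ into $\lfloor k/(2h)\rfloor$ parts of size $2h$, with the remaining elements as singletons. Give each part of size $2h$ a grading from Lemma~\ref{lem:key}, and give each singleton the zero grading. If $a\ne b$ lie in a common part with grading $N$, put $\widetilde K(a,b)=4|N_{a,b}|^2/m^2$. In all other cases put $\widetilde K(a,b)=0$. Define $K_A=\EE\widetilde K$. This function is symmetric and vanishes on the diagonal, and its row sums are at most $1$.

If $k<40\Delta$, then $h=1$, and $\widetilde K(a,b)=1$ whenever $\{a,b\}$ is a part of size two. So $\rho_A(a)=2\lfloor k/2\rfloor/k\ge2/3$, and $K_A(a,b)=\rho_A(a)/(k-1)$ for $b\ne a$. Since $k-1\ge\Delta$, properties (a) and (b) hold with $A^+=A$.

Suppose that $k\ge40\Delta$, so that $2h\le k/(20\Delta)$. Each partition has at most $k/20$ singletons. By Lemma~\ref{lem:key}, at most $k/10$ rows of $\widetilde K$ then have sum less than $1/2$. Let $A^+$ be the set of those $a$ whose row has sum at least $1/2$ with probability at least $1/2$. Markov's inequality gives $|A\setminus A^+|\le k/5$. For $a\in A^+$ we have $\rho_A(a)\ge1/4$, and for $b\ne a$,
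\[
K_A(a,b)\le\PP[a\text{ and }b\text{ lie in a common part}]\le\frac{2h}k\le\frac1{20\Delta}\le\frac{\rho_A(a)}\Delta .
\]
So (a) and (b) hold in this case too.

For (c), choose such partitions of $A_1,\ldots,A_n$ independently, and let $m_j$ be the value of $m$ for $A_j$. The partitions split the grid into subgrids, and the restriction of $f$ to each of them lies in $\Rat_d$. Apply Lemma~\ref{lem:rank} to every subgrid, add the resulting inequalities, divide by the size of the whole grid, and take the expectation over the partitions. This gives
\[
\sum_{j=1}^n\frac{m_j^2}4\Inf_j[f]\le7d\Big(\sum_{j=1}^nm_j^2\Big)^{1/2}\|f\|_\infty^2 .
\]
By \eqref{eq:m}, property (c) follows with $C_0=28\cdot3200^2$.
\end{proof}

\section{Proofs of the main results}

We first reduce to uniform distributions on grids. Call a set of real numbers \emph{separated} if any two of its elements differ by at least $1$.

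\begin{fact}\label{fact:mixture}
Let $k\ge1$ be an integer. If $\eta$ is a real random variable with $Q(\eta)\le1/k$, then its distribution is a mixture of uniform distributions on separated sets of size $k$. If $\eta$ is a complex random variable with $\sup_z\PP[\eta=z]\le1/k$, then its distribution is a mixture of uniform distributions on subsets of $\CC$ of size $k$.
\end{fact}

\begin{proof}
Let $\eta$ be real, with nondecreasing quantile function $q\colon(0,1)\to\RR$, and let $U$ be uniform on $(0,1/k)$. A uniformly random term of the list $q(U),q(U+1/k),\ldots,q(U+(k-1)/k)$ has the distribution of $\eta$.

Suppose that $q$ is continuous at $u+1/k$ and that $q(u+1/k)<q(u)+1$. Then $q(u')<q(u)+1$ for some $u'>u+1/k$, and so $Q(\eta)\ge u'-u>1/k$. As $q$ has only countably many discontinuities, the first assertion follows.

For the second, a Borel bijection $\CC\to\RR$ lets us assume that $\eta$ is real. Every interval on which $q$ is constant has length at most $1/k$. So $q(u)=q(u+1/k)$ for only countably many $u$, and the terms of the list are almost surely distinct.
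\end{proof}

The next fact records two standard consequences of having a top-degree monomial. The first is the coefficient formula behind the Combinatorial Nullstellensatz \cite{Alon,KP,Lason}. The second is a discrete version of the usual sublevel set argument (compare \cite{CCW}).

\begin{fact}\label{fact:monomial}
Let $G$ be a complex polynomial of degree $d\ge1$ in $e$ variables. Let $a\ne0$ be its coefficient at $x_1^{\alpha_1}\cdots x_e^{\alpha_e}$, where $\alpha_j\ge1$ and $\sum_j\alpha_j=d$.
\begin{itemize}
\item[(i)] Every grid $T_1\times\cdots\times T_e$ with $|T_j|=\alpha_j+1$ contains a point $y$ with $G(y)\ne0$. If the sets $T_j$ are real and separated, then one can take $|G(y)|\ge2^{-d}|a|$.
\item[(ii)] If $|a|\ge1$ and $A_1,\ldots,A_e$ are separated sets of $k$ real numbers each, then $|G|<1$ on at most a $4d^2/k$ fraction of $A_1\times\cdots\times A_e$.
\end{itemize}
\end{fact}

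\begin{proof}
(i) Every other monomial of $G$ has degree less than $\alpha_j$ in some variable $x_j$. So \eqref{eq:lagrange} gives
\[
a=\sum_{y\in T_1\times\cdots\times T_e}G(y)\prod_{j=1}^ew_{T_j}(y_j),
\]
which proves the first claim. For a separated set $T$ of size $s+1$, we have
\[
\sum_{b\in T}|w_T(b)|\le\sum_{i=0}^s\frac1{i!\,(s-i)!}=\frac{2^s}{s!}\le2 .
\]
Since $e\le d$, the second claim follows.

(ii) After multiplying $G$ by a unimodular constant and taking the real part, we may assume that $G$ is real. Write the monomial as $x_{j_1}\cdots x_{j_d}$, and put $G_0=G$ and $G_i=\partial G_{i-1}/\partial x_{j_i}$. Then $G_d$ is a constant of absolute value at least $1$. So if $|G(x)|<1$, then $|G_{i-1}(x)|<1\le|G_i(x)|$ for some $i\in[d]$.

Fix $i$, and let $g$ be the restriction of $G_{i-1}$ to a line in direction $j_i$. The set $\{|g'|\ge1\}$ is a union of at most $2d$ intervals. Within one of them, any two points with $|g|<1$ are at distance less than $2$, so at most two such points lie in $A_{j_i}$. Thus each $i$ accounts for at most a $4d/k$ fraction of the grid.
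\end{proof}

As in \cite{Gre,MNV}, we next show that each monomial of the matching forces some influence. From now on, $K_A$, $A^+$ and $\Inf_j$ are as in Theorem~\ref{thm:influence}, and $x$ denotes a uniformly random point of the grid under consideration.

\begin{lemma}\label{lem:local}
Let $\alpha_1,\ldots,\alpha_e\in[\Delta]$ have sum $d$, and let $\mathbf A=A_1\times\cdots\times A_e$ be a grid with sides of size at least $\Delta+1$. Let $g\colon\mathbf A\to[0,1]$ be such that every subgrid with sides of sizes $\alpha_1+1,\ldots,\alpha_e+1$ contains a point where $g\le1/2$. Then
\[
\PP\big[g(x)\ge\tfrac45\text{ and }x_j\in A_j^+\text{ for all }j\big]\le12\,d\,16^d\sum_{j=1}^e\Inf_j[g].
\]
\end{lemma}

\begin{proof}
For $I\subseteq[e]$ and $y,y'\in\mathbf A$, put
\[
K_I(y,y')=\prod_{j\in I}K_{A_j}(y_j,y'_j)\prod_{j\notin I}\one_{y_j=y'_j}.
\]
Fix a point $y$ with $g(y)\ge4/5$ and $y_j\in A_j^+$ for all $j$. By Theorem~\ref{thm:influence}(b), the numbers $\pi_j(b)=\alpha_jK_{A_j}(y_j,b)/\rho_{A_j}(y_j)$ lie in $[0,1]$ and sum to $\alpha_j$. So there is a random set $R_j\subseteq A_j\setminus\{y_j\}$ of size $\alpha_j$ with $\PP[b\in R_j]=\pi_j(b)$. (Divide $[0,\alpha_j)$ into half-open intervals of lengths $\pi_j(b)$, and keep those that meet a uniformly random translate of $\mathbb Z$.) Choose the sets $R_j$ independently.

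The subgrid $\prod_j(R_j\cup\{y_j\})$ always contains a point $y'$ with $(g(y)-g(y'))^2\ge9/100>1/12$. A given point $y'$ that differs from $y$ exactly in the coordinates of $I$ lies in this subgrid with probability $\prod_{j\in I}\pi_j(y'_j)$. This is at most $8^dK_I(y,y')$, since $\prod_j4\alpha_j\le8^d$. Hence
\begin{equation}\label{eq:local}
1\le12\cdot8^d\sum_{I\subseteq[e]}\sum_{y'\in\mathbf A}K_I(y,y')\big(g(y)-g(y')\big)^2 .
\end{equation}
We will sum \eqref{eq:local} over all such $y$. As there are at most $2^d$ sets $I$, it remains to show that each of them satisfies
\begin{equation}\label{eq:path}
\frac1{|\mathbf A|}\sum_{y,y'\in\mathbf A}K_I(y,y')\big(g(y)-g(y')\big)^2\le d\sum_{j\in I}\Inf_j[g].
\end{equation}

Pass from $y$ to $y'$ by changing the coordinates in $I$ in increasing order. By Cauchy--Schwarz, $(g(y)-g(y'))^2$ is at most $d$ times the sum of the squared increments of $g$. The increment at coordinate $j$ is $g(z)-g(z^{j\to b})$, where $z$ is the current point and $b=y'_j$. Fix $z$ and $b$, and sum over the remaining variables, which are $y_i$ for $i\in I$ with $i<j$, and $y'_i$ for $i\in I$ with $i>j$. All row and column sums of the $K_{A_i}$ are at most $1$, so the total weight is at most $K_{A_j}(z_j,b)$. This proves \eqref{eq:path}.
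\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:pointwise} and~\ref{thm:small-ball}}]
Fixing the variables outside $S_1\cup\cdots\cup S_r$ does not change the coefficients of the matching. So we may assume that these sets partition $[n]$. Put $k_t=\lfloor1/p_t\rfloor$, so that $k_t\ge\Delta+1$ and $k_t\ge1/(2p_t)$. By Fact~\ref{fact:mixture}, we may assume that for $j\in S_t$ the variable $\xi_j$ is uniform on a set $A_j$ of size $k_t$. In the case of Theorem~\ref{thm:small-ball}, this set is real and separated. Let $\sigma=(\sum_tk_t^2)^{1/2}$. It suffices to prove both bounds with $C^d/\sigma$ on the right.

For Theorem~\ref{thm:pointwise}, let $f=\one_{F=0}$, and let $Z$ be the event $F(\xi)=0$. For Theorem~\ref{thm:small-ball}, rescale $F$ so that $\gamma=2^d$, let $f=1/(1+|F|^2)$, and let $Z$ be the event $|F(\xi)|\le1/2$. A disc of radius $2^d$ is covered by $O(4^d)$ discs of radius $1/2$, and subtracting a constant from $F$ does not affect the hypotheses. So in both cases it is enough to show that $\PP[Z]\le C^d/\sigma$.

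In both cases $f\in\Rat_{2d}$, $0\le f\le1$, and $Z$ is the event $f(\xi)\ge4/5$. If we fix all variables outside one set $S_t$, the coefficient of the $t$th monomial of the matching is unchanged. By Fact~\ref{fact:monomial}(i), the restriction of $f$ then satisfies the hypothesis of Lemma~\ref{lem:local}. Also, by \eqref{eq:SZ} or Fact~\ref{fact:monomial}(ii),
\begin{equation}\label{eq:one-block}
\PP\big[Z\mid(\xi_j)_{j\notin S_t}\big]\le4d^2/k_t .
\end{equation}

Let $\mathcal G_t$ be the event that $\xi_j\in A_j^+$ for all $j\in S_t$. These events are independent, and each has probability at least $\theta=(4/5)^d$. Averaging Lemma~\ref{lem:local} over the variables outside $S_t$ gives
\[
\PP[Z\cap\mathcal G_t]\le12\,d\,16^d\sum_{j\in S_t}\Inf_j[f].
\]
Multiply by $k_t^2$, sum over $t$, and apply Theorem~\ref{thm:influence}(c). Since $|S_t|\le d$ and $\Delta\le d$, we obtain
\begin{equation}\label{eq:weighted}
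\EE\Big[\one_Z\sum_{t=1}^rk_t^2\one_{\mathcal G_t}\Big]\le12\,d\,16^d\cdot2C_0d^2\sqrt d\,\sigma\le C_1^d\sigma
\end{equation}
for an absolute constant $C_1$.

Assume that $k_1$ is the largest of the $k_t$. If $k_1^2\ge\sigma^2/2$, then \eqref{eq:one-block} already gives the desired bound. Otherwise let $W=\sum_{t\ge2}k_t^2\one_{\mathcal G_t}$. Then $\EE W\ge\theta\sigma^2/2$, and the variance of $W$ is at most $k_1^2\,\EE W$. By Chebyshev's inequality,
\[
\PP[W<\theta\sigma^2/4]\le\frac{8k_1^2}{\theta\sigma^2}.
\]
The variable $W$ does not depend on $(\xi_j)_{j\in S_1}$. We use \eqref{eq:weighted} on the event $W\ge\theta\sigma^2/4$, and \eqref{eq:one-block} with $t=1$ on its complement. This yields
\[
\PP[Z]\le\frac{4C_1^d}{\theta\sigma}+\frac{4d^2}{k_1}\cdot\frac{8k_1^2}{\theta\sigma^2}\le\frac{4C_1^d+32d^2}{\theta\sigma},
\]
which is at most $C^d/\sigma$ for a suitable absolute constant $C$.
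\end{proof}

For the last proof we need the standard extension of \eqref{eq:SZ} to varieties.

\begin{fact}\label{fact:variety}
An affine variety over $\CC$ of pure dimension $e$ and degree $D$ contains at most $Dk^e$ points of any grid with sides of size $k$.
\end{fact}

\begin{proof}
We use induction on $e$, the case $e=0$ being clear. We may assume that the variety is irreducible. If $e\ge1$, then some coordinate $x_j$ is nonconstant on it. By B\'ezout's inequality \cite{Heintz}, its intersection with a hyperplane $x_j=a$ is either empty or of pure dimension $e-1$ and degree at most $D$. Now sum over the $k$ values of $a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:SZ}}]
The degrees of the irreducible factors of $F$ sum to at most $d$, and their squares sum to at most $d^2$. By a union bound, we may therefore assume that $F$ is irreducible. We may also assume that it depends on all $n\ge r$ variables, and that $\Delta\le d$. Put $k=\lfloor1/p\rfloor$. If $k\le2\Delta$, then $dp>1/3$ and the bound is trivial. So let $k\ge2\Delta+1$. By Fact~\ref{fact:mixture}, we may assume that each $\xi_j$ is uniform on a set $A_j$ of size $k$. We use Theorem~\ref{thm:influence} with $2\Delta$ in place of $\Delta$.

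Let $Z$ be the event $F(\xi)=0$. Let $\mathcal D_j$ be the event that $F$ vanishes identically on the line through $\xi$ in direction $j$. We claim that
\begin{equation}\label{eq:degenerate}
\PP[\mathcal D_j]\le d^2/k^2 .
\end{equation}
View $F$ as a polynomial in $x_j$. Since $F$ is irreducible and depends on $x_j$, its coefficients have no common nonconstant factor. Let $G_1$ be a nonzero coefficient, and let $G_2$ be a generic linear combination of all the coefficients. Then $G_1$ and $G_2$ are coprime. So their common zero set in $\CC^{n-1}$ is either empty or of pure codimension $2$ and degree at most $d^2$. Both vanish on the event $\mathcal D_j$, and \eqref{eq:degenerate} follows from Fact~\ref{fact:variety}.

Let $f=\one_{F=0}\in\Rat_d$. Suppose that $Z$ holds, $\mathcal D_j$ fails, and $\xi_j\in A_j^+$. Then $F$ has at most $\Delta$ zeros on the line through $\xi$ in direction $j$. By Theorem~\ref{thm:influence}(b),
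\[
\sum_{b\in A_j}K_{A_j}(\xi_j,b)\big(f(\xi)-f(\xi^{j\to b})\big)^2\ge\rho_{A_j}(\xi_j)\Big(1-\frac\Delta{2\Delta}\Big)\ge\frac18 .
\]
Hence $\PP[Z\text{ and }\xi_j\in A_j^+]\le8\Inf_j[f]+d^2/k^2$. Let $W$ be the number of indices $j\ge2$ with $\xi_j\in A_j^+$. Summing over $j$ and applying Theorem~\ref{thm:influence}(c), we get
\[
\PP[Z\text{ and }W\ge n/4]\le\frac4n\,\EE[\one_ZW]\le\frac{64C_0\,d\Delta}{k\sqrt n}+\frac{4d^2}{k^2}.
\]

If $n\ge2$, then $W$ has mean at least $2n/5$ and variance at most $n/4$. So $\PP[W<n/4]\le12/n$, and this bound is trivial for $n=1$. Both $W$ and $\mathcal D_1$ are determined by $\xi_2,\ldots,\xi_n$. When $\mathcal D_1$ fails, at most $\Delta$ values of $\xi_1$ make $F$ vanish. Therefore
\[
\PP[Z\text{ and }W<n/4]\le\frac{d^2}{k^2}+\frac\Delta k\cdot\frac{12}n .
\]
Adding the last two bounds, and using $n\ge r$ and $1/k\le2p$, completes the proof.
\end{proof}

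\end{document}
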